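# The Exact Cost of Normalizing Linear Temporal Logic with Shared Subformulas

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every LTL formula is equivalent to a formula of the class $\Delta_2$, and Esparza, Rubio, and Sickert showed how to find one with a single exponential blow-up. We determine the cost of normalization when equal subformulas are counted once, as they are in translations to automata. For formulas with $n$ distinct until and release subformulas, the normal form needs $\Theta(2^{n/2})$ such subformulas in the worst case. More generally, normalizing into $\Delta_j$ costs $\Theta(j\cdot 2^{n/(2j-2)})$, uniformly for all $2\le j\le n$. For fixed $k$, normalizing $\Delta_k$ into $\Delta_2$ costs $\Theta(n^{k-1})$. As an application, we determine up to a constant factor the number of states needed to reduce a very weak alternating automaton to any alternation height $j\geq 2$.

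## 1 Introduction

The classes $\Sigma_j$, $\Pi_j$, and $\Delta_j$ rank LTL formulas by the number of alternations between least and greatest fixpoint operators. The Normalization Theorem says that this hierarchy collapses to $\Delta_2$. The theorem dates from 1992, but the cost of the collapse has only been bounded from above.

- Chang, Manna, and Pnueli [3] derived the theorem from work of Lichtenstein, Pnueli, and Zuck [8]. Their translation is non-elementary.
- Sickert and Esparza [10], building on [4], gave a single exponential procedure for formulas and for very weak alternating automata. They conjectured that it is asymptotically optimal.
- Esparza, Rubio, and Sickert [5] simplified the proof and added a rewrite system. For a formula with $n$ distinct *fixpoint subformulas*, meaning those with top operator $\mathbf U$, $\mathbf M$, $\mathbf W$, or $\mathbf R$, their closed form has up to $2^n$ disjuncts, each with linearly many subformulas. Recent applications still use this construction [15].

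We know of no published lower bound. This paper gives matching bounds for formulas with shared subformulas, at every level of the hierarchy from $\Delta_2$ upwards. Let $|\varphi|$ be the number of distinct subformulas of $\varphi$. There are three main results.

**Theorem 1.** *Let $n\ge3$ and $2\le j\le n$.*

*(a) Every formula $\varphi$ with at most $n$ fixpoint subformulas is equivalent to a $\Delta_j$-formula with $O(j\cdot2^{n/(2j-2)})$ fixpoint subformulas. It is also equivalent to a $\Delta_j$-formula with $2^{n/(2j-2)}\cdot|\varphi|^{O(1)}$ subformulas of all kinds. The hidden constants are absolute.*

*(b) Some formula with at most $n$ fixpoint subformulas, and $O(n)$ subformulas in all, has the following property. Every equivalent formula of $\Sigma_{j+1}\cup\Pi_{j+1}$, and so every equivalent formula of $\Delta_j$, has at least $\frac{j-1}{10}\,2^{n/(2j-2)}$ fixpoint subformulas.*

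So the cost of reaching $\Delta_2$ is $\Theta(2^{n/2})$. No fixed level of the hierarchy can be reached at polynomial cost.

**Theorem 2.** *Fix $k\ge2$. Translating $\Delta_k$-formulas with $n$ fixpoint subformulas into $\Delta_2$ takes $\Theta(n^{k-1})$ fixpoint subformulas in the worst case.*

**Theorem 3.** *For $n\ge3$ and $2\le j\le n$, translating very weak alternating automata with $n$ states into very weak alternating automata of alternation height at most $j$ takes $\Theta(j\cdot2^{n/(2j-2)})$ states in the worst case.*

For $j=2$, the bound in [5] is $2^{O(nm)}$ over an alphabet of $m$ letters. Theorems 1 and 3 confirm the conjecture of [10] for shared subformulas and for automata, in the sense that an exponential blow-up is necessary. Our lower bounds use sharing and a growing alphabet. They do not give an exponential lower bound in the length of an unshared syntax tree.

The procedure of [5] guesses the limit behavior of every fixpoint subformula. We combine such guessing with *counting*: if the number of recurring events is known, then an event recurs exactly when enough other events stop. This is Berkowitz's pseudo-complement [1], and it is related to inductive counting [6, 11]. We maintain separate families of $\Sigma_1$- and $\Pi_1$-approximations, and at each step use the cheaper of guessing and counting. The lower bounds use nested loops in the style of Wagner [14]. The hard formulas compute a lexicographic maximum digit by digit, an idea familiar from Krentel's work on adaptive oracle queries [7].

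Section 2 fixes notation. Section 3 introduces counting and gives a closed form that is optimal up to a polynomial factor. Section 4 removes that factor, and Section 5 treats the higher classes. Section 6 proves the lower bounds, and Section 7 transfers the results to automata.

## 2 Preliminaries

### 2.1 Syntax and size

Formulas are in negation normal form. They are built from $\mathbf{tt}$, $\mathbf{ff}$, and literals with $\wedge,\vee,\mathbf X,\mathbf U,\mathbf M,\mathbf W,\mathbf R$, and have the usual semantics on infinite words over $2^{Ap}$. Recall that
$$\psi_1\mathbf M\psi_2\equiv\psi_2\mathbf U(\psi_1\wedge\psi_2),\qquad \psi_1\mathbf R\psi_2\equiv\psi_2\mathbf W(\psi_1\wedge\psi_2).$$
We put $\mathbf F\psi=\mathbf{tt}\,\mathbf U\,\psi$ and $\mathbf G\psi=\mathbf{ff}\,\mathbf R\,\psi$. The *dual* $\overline\psi\equiv\neg\psi$ is obtained by negating literals and swapping $\mathbf{tt}/\mathbf{ff}$, $\wedge/\vee$, $\mathbf U/\mathbf R$, and $\mathbf M/\mathbf W$.

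A *$\mu$-formula* has top operator $\mathbf U$ or $\mathbf M$, and a *$\nu$-formula* has top operator $\mathbf W$ or $\mathbf R$. These are the two kinds of *fixpoint formulas*. A fixpoint formula $q=\psi_1\mathbin{op}\psi_2$ satisfies the *expansion law*
$$q\equiv\psi_2\vee(\psi_1\wedge\mathbf Xq)\quad(op=\mathbf U,\mathbf W),\qquad q\equiv\psi_2\wedge(\psi_1\vee\mathbf Xq)\quad(op=\mathbf M,\mathbf R).$$
Its *twin* $q^\circ=\psi_1\mathbin{op^\circ}\psi_2$ results from swapping $\mathbf U/\mathbf W$ or $\mathbf M/\mathbf R$ at the root.

Equal subformulas are always counted once. The *size* of $\varphi$ is $|\varphi|$, and its *length* is the number of nodes of its syntax tree. A set of fixpoint formulas is *closed* if it contains all fixpoint subformulas of its members.

We write $\mathrm{Th}_c(\xi_1,\dots,\xi_m)$ for a positive Boolean combination stating that at least $c$ of the $\xi_i$ hold. It can be built with $O(m^2)$ shared connectives. By Valiant's theorem [12], it can also be built as a tree of size polynomial in $m$.

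### 2.2 The hierarchy

We use the classes of [2, 5].

- $\Sigma_0=\Pi_0=\Delta_0$ consists of the formulas without temporal operators.
- $\Sigma_{k+1}$ is the closure of $\Pi_k$ under $\wedge,\vee,\mathbf X,\mathbf U,\mathbf M$.
- $\Pi_{k+1}$ is the closure of $\Sigma_k$ under $\wedge,\vee,\mathbf X,\mathbf W,\mathbf R$.
- $\Delta_k$ consists of the positive Boolean combinations of formulas of $\Sigma_k\cup\Pi_k$.

Duality swaps $\Sigma_k$ and $\Pi_k$, and $\Delta_k\subseteq\Sigma_{k+1}\cap\Pi_{k+1}$.

The *level* of a fixpoint formula is one plus the largest level of a subformula of the opposite kind, where $\max\emptyset=0$. Passing to a subformula never increases the level, and decreases it if the kind changes. By induction on $k$, the $\mu$-subformulas of a $\Sigma_k$-formula have level at most $k$ and its $\nu$-subformulas have level at most $k-1$. The dual statement holds for $\Pi_k$.

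## 3 Normalization by Counting

### 3.1 Approximations

A formula $\alpha$ is *sound* for $\psi$ on a word $w$ if $\psi$ holds at every position of $w$ where $\alpha$ holds. It is *exact* if the two hold at the same positions. It is *eventually sound* or *eventually exact* if it has the property on some suffix of $w$. A *limit form* of $\psi$ is a formula that is eventually exact for $\psi$ on every word.

A *version* on a closed set $Q$ is a map $v$ from $Q$ to formulas. We extend it to all formulas whose fixpoint subformulas lie in $Q$, by fixing constants and literals and commuting with $\wedge,\vee,\mathbf X$. We call $v$ sound on $w$ if each $v(q)$ is sound for $q$ on $w$, and likewise for the other three properties.

For $q=\psi_1\mathbin{op}\psi_2$ we write
$$q\langle v\rangle=v(\psi_1)\mathbin{op}v(\psi_2),\qquad q^\circ\langle v\rangle=v(\psi_1)\mathbin{op^\circ}v(\psi_2).$$
If $q$ is a $\nu$-formula, we also write
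$$q\langle v\mid\gamma\rangle=\begin{cases}v(\psi_1)\,\mathbf U\,(v(\psi_2)\vee\gamma)&\text{if }op=\mathbf W,\\ (v(\psi_1)\vee\gamma)\,\mathbf M\,v(\psi_2)&\text{if }op=\mathbf R.\end{cases}$$

The next two lemmas restate ideas of [5, Section 4] in the form we need.

**Lemma 3.1.** *Fix a word $w$ and a fixpoint formula $q=\psi_1\mathbin{op}\psi_2$.*

1. *Soundness, exactness, and their eventual forms are preserved by each of $\wedge,\vee,\mathbf X,\mathbf U,\mathbf M,\mathbf W,\mathbf R$.*
2. *Let $q$ be a $\mu$-formula. If $w\models\mathbf{GF}q$, then $q^\circ$ is exact for $q$. Otherwise $\mathbf{ff}$ is eventually exact for $q$.*
3. *Let $q$ be a $\nu$-formula. Then $q^\circ$ is sound for $q$. If $w\models\mathbf{FG}q$, then $\mathbf{tt}$ is eventually exact for $q$. Otherwise $q^\circ$ is exact for $q$.*
4. *Let $q$ be a $\nu$-formula, and let $v(\psi_1),v(\psi_2),\gamma$ be sound for $\psi_1,\psi_2,q$. Then $q\langle v\mid\gamma\rangle$ is sound for $q$. If moreover $v(\psi_1),v(\psi_2)$ are exact and $\gamma$ is eventually exact, then $q\langle v\mid\gamma\rangle$ is exact.*

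*Proof.* (1) The operators are monotone and do not refer to earlier positions.

(2), (3) A $\mu$-formula implies its twin. Suppose the two differ at position $t$. Then $\mathbf G(\psi_1\wedge\neg\psi_2)$ holds at $t$ for the pair $\mathbf U/\mathbf W$, and $\mathbf G(\psi_2\wedge\neg\psi_1)$ holds at $t$ for the pair $\mathbf M/\mathbf R$. So from $t$ on the $\nu$-formula always holds and the $\mu$-formula always fails. Both claims follow.

(4) By the expansion law, $\psi_1\mathbf U(\psi_2\vee q)$ implies $q$ if $op=\mathbf W$, and $(\psi_1\vee q)\mathbf M\psi_2$ implies $q$ if $op=\mathbf R$. This gives soundness. For exactness, let $q$ hold at $t$. If $q^\circ$ holds at $t$, so does $q\langle v\mid\gamma\rangle$. Otherwise $q$ holds from $t$ on, and so does $\psi_1$ (for $\mathbf W$) or $\psi_2$ (for $\mathbf R$). Then $\gamma$ holds at some later position, and $q\langle v\mid\gamma\rangle$ holds at $t$. ∎

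Fix a closed set $Q$. The *context* $Z(w)\subseteq Q$ of a word $w$ consists of the $\mu$-formulas $q$ with $w\models\mathbf{GF}q$ and the $\nu$-formulas $q$ with $w\models\mathbf{FG}q$. For $Z\subseteq Q$ define three versions inductively:

| | $\mu$-formula $q$ | $\nu$-formula $q$ |
|---|---|---|
| $\sigma_Z(q)\in\Sigma_1$ | $q\langle\sigma_Z\rangle$ | $\mathbf{tt}$ if $q\in Z$, else $q^\circ\langle\sigma_Z\rangle$ |
| $\pi_Z(q)\in\Pi_1$ | $q^\circ\langle\pi_Z\rangle$ if $q\in Z$, else $\mathbf{ff}$ | $q\langle\pi_Z\rangle$ |
| $\tau_Z(q)\in\Sigma_2$ | $q\langle\tau_Z\rangle$ | $q\langle\tau_Z\mid\pi_Z(q)\rangle$ |

**Lemma 3.2.** *If $Z=Z(w)$, then on $w$ the version $\sigma_Z$ is eventually exact, $\pi_Z$ is sound and eventually exact, and $\tau_Z$ is exact.*

*Proof.* By induction on subformulas, using the matching item of Lemma 3.1 for each entry of the table. ∎

### 3.2 Counting

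Consider the formula $\mathbf{FG}\bigvee_{i=1}^m(b_i\wedge\mathbf Fa_i)$. Guessing which $a_i$ recur produces $2^m$ cases. Suppose instead that we only know that exactly $c$ of them recur. From some position on, $\mathbf Fa_i$ then holds iff at least $m-c$ of the formulas $\mathbf G\neg a_l$ with $l\ne i$ hold. This condition is in $\Pi_1$, so $m+1$ cases suffice.

In general, let $A=(\alpha_1,\dots,\alpha_m)$ be a list of $\Sigma_1$-formulas, and let $0\le c\le m$. Define
$$A_{\ge c}=\mathrm{Th}_c(\mathbf{GF}\alpha_1,\dots,\mathbf{GF}\alpha_m),\qquad \alpha_i^{[c]}=\mathrm{Th}_{m-c}(\mathbf G\overline{\alpha_l}:l\ne i)\in\Pi_1 .$$
For a list $B=(\beta_1,\dots,\beta_m)$ of $\Pi_1$-formulas, define
$$B_{\ge c}=\mathrm{Th}_c(\mathbf{FG}\beta_1,\dots,\mathbf{FG}\beta_m),\qquad \beta_i^{[c]}=\mathrm{Th}_{m-c}(\mathbf F\overline{\beta_l}:l\ne i)\in\Sigma_1 .$$
Lists may contain repetitions.

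**Lemma 3.3 (Counting Lemma).**

1. *If $w\models A_{\ge c}$, then $\alpha_i^{[c]}$ is sound for $\mathbf{GF}\alpha_i$ on $w$. If exactly $c$ of the formulas $\mathbf{GF}\alpha_l$ hold, it is also eventually exact.*
2. *If $w\models B_{\ge c}$, then $\beta_i^{[c]}$ is eventually sound for $\mathbf{FG}\beta_i$ on $w$. If exactly $c$ of the formulas $\mathbf{FG}\beta_l$ hold, it is eventually exact.*

*Proof.* Take $m$ statements, at least $c$ of them true. If $m-c$ statements other than the $i$-th are false, then the $i$-th is true. If exactly $c$ are true, the converse also holds. Now use that $\mathbf G\overline{\alpha_l}$ is sound and eventually exact for $\neg\mathbf{GF}\alpha_l$, and that $\mathbf F\overline{\beta_l}$ is eventually exact for $\neg\mathbf{FG}\beta_l$. ∎

### 3.3 Systems of versions

A *guard* is a positive Boolean combination of formulas $\mathbf{GF}\alpha$ with $\alpha\in\Sigma_1$ and $\mathbf{FG}\beta$ with $\beta\in\Pi_1$. A guard belongs to $\Delta_2$, and its truth value is the same at all positions of a word.

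**Definition 3.4.** Let $Q$ be closed.

A *$\Pi$-system* for $Q$ is a finite family of triples $(g_p,\pi_p,\tau_p)$. Here $g_p$ is a guard, and $\pi_p,\tau_p$ are versions on $Q$ with values in $\Pi_1$ and $\Sigma_2$, respectively. For every word $w$ we require:

- (P1) If $w\models g_p$, then $\pi_p$ and $\tau_p$ are sound on $w$.
- (P2) For some $p$ with $w\models g_p$, the version $\pi_p$ is eventually exact and $\tau_p$ is exact on $w$.

A *$\Sigma$-system* for $Q$ is a finite family of pairs $(g_s,\sigma_s)$ of a guard and a version with values in $\Sigma_1$. For every word $w$ we require:

- (S1) If $w\models g_s$, then $\sigma_s$ is eventually sound on $w$.
- (S2) For some $s$ with $w\models g_s$, the version $\sigma_s$ is eventually exact on $w$.

An index as in (P2) or (S2) is *right* for $w$.

**Lemma 3.5.** *Given a $\Pi$-system for the fixpoint subformulas of $\varphi$, we have*
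$$\varphi\equiv\bigvee_p\big(g_p\wedge\tau_p(\varphi)\big)\in\Delta_2 .$$
*Moreover, let $g_p'$ result from $g_p$ by replacing each $\mathbf{GF}\alpha$ by $\mathbf F\alpha$ and each $\mathbf{FG}\beta$ by $\mathbf G\beta$. Then $\bigvee_p(g'_p\wedge\pi_p(q))\in\Delta_1$ is a limit form of $q$, for each fixpoint subformula $q$.*

*Proof.* By (P1) each disjunct of the first formula implies $\varphi$. By (P2) every model of $\varphi$ satisfies the disjunct of a right index. The same argument applies to the second formula at all sufficiently late positions, because $g_p'$ is a limit form of $g_p$. ∎

### 3.4 A closed form

It suffices to guess the formulas of one kind and to count those of the other kind.

**Theorem 3.6.** *Let $\varphi$ have $n$ fixpoint subformulas. There are an equivalent $\Delta_2$-formula and $\Delta_1$ limit forms of all its fixpoint subformulas, of total size $2^{n/2}|\varphi|^{O(1)}$. There is also an equivalent $\Delta_2$-formula of length $2^{n/2}\ell^{O(1)}$, where $\ell$ is the length of $\varphi$.*

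*Proof.* The classes $\Delta_1$ and $\Delta_2$ are closed under duals. So we may assume that $\varphi$ has at most $n/2$ $\nu$-subformulas.

Let $Y$ be a set of $\nu$-subformulas. Let $A^Y$ list the formulas $\sigma_Y(q)$ for all $\mu$-subformulas $q$, and let $0\le c\le|A^Y|$. For the index $(Y,c)$ define
$$\begin{aligned}
\pi(q)&=q^\circ\langle\pi\rangle\wedge\sigma_Y(q)^{[c]}, &\tau(q)&=q\langle\tau\rangle &&\text{for $\mu$-formulas }q,\\
\pi(q)&=q\langle\pi\rangle, &\tau(q)&=q\langle\tau\mid\pi(q)\rangle &&\text{for $\nu$-formulas }q,
\end{aligned}$$
and take the guard
$$g=A^Y_{\ge c}\wedge\bigwedge_{q\in Y}\mathbf{FG}\,\pi(q).$$
We show that these triples form a $\Pi$-system.

(P1) Let $w\models g$. We prove by induction on $q$ that $\sigma_Y(q)$ is eventually sound and $\pi(q)$ is sound.

- Let $q$ be a $\mu$-formula. Then $\sigma_Y(q)$ is eventually sound by Lemma 3.1(1). If $\pi(q)$ holds somewhere, then $w\models\mathbf{GF}\sigma_Y(q)$ by the Counting Lemma, and hence $w\models\mathbf{GF}q$. So $\pi(q)$ is sound by Lemma 3.1(1,2).
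- Let $q$ be a $\nu$-formula. Then $\pi(q)$ is sound by Lemma 3.1(1). If $q\in Y$, the guard now gives $w\models\mathbf{FG}q$, so $\mathbf{tt}$ is eventually sound for $q$. If $q\notin Y$, use Lemma 3.1(1,3).

Soundness of $\tau$ follows from Lemma 3.1(1,4).

(P2) Let $Y$ be the set of $\nu$-formulas in $Z(w)$, and let $c$ be the number of $\mu$-formulas in $Z(w)$. Then $\sigma_Y=\sigma_{Z(w)}$ is eventually exact. By the Counting Lemma, $\sigma_Y(q)^{[c]}$ is eventually exact for $\mathbf{GF}q$. By induction and Lemma 3.1(1,2), $\pi$ is eventually exact. Hence $w\models g$, and $\pi$ is sound by (P1). By Lemma 3.1(1,4), $\tau$ is exact.

There are at most $(n+1)2^{n/2}$ indices, and each contributes polynomially many subformulas. Lemma 3.5 gives the bound on the size. For the length, use Valiant's threshold formulas. Then $\pi$ adds one term of polynomial length per node of the syntax tree, and $\tau$ adds at most one value of $\pi$ per node. ∎

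## 4 Removing the Polynomial Factor

Theorem 3.6 loses a factor because it counts separately for every guess and copies the whole formula for every index. We now build a $\Pi$-system and a $\Sigma$-system together, one subformula at a time, and share the copies.

### 4.1 Three operations on systems

In the next two lemmas, $Q$ and $Q\cup\{q\}$ are closed and $q\notin Q$.

**Lemma 4.1 (Extending).**

1. *If $q$ is a $\mu$-formula, a $\Sigma$-system for $Q$ extends to $Q\cup\{q\}$ by $\sigma_s(q)=q\langle\sigma_s\rangle$. The guard $x_q=\bigvee_s(g_s\wedge\mathbf{GF}\sigma_s(q))$ is equivalent to $\mathbf{GF}q$.*
2. *If $q$ is a $\nu$-formula, a $\Pi$-system for $Q$ extends to $Q\cup\{q\}$ by $\pi_p(q)=q\langle\pi_p\rangle$ and $\tau_p(q)=q\langle\tau_p\mid\pi_p(q)\rangle$. The guard $x_q=\bigvee_p(g_p\wedge\mathbf{FG}\pi_p(q))$ is equivalent to $\mathbf{FG}q$.*

*Proof.* The extensions are systems by Lemma 3.1(1,4). By (S1), each disjunct of $x_q$ in (1) implies $\mathbf{GF}q$. Conversely, if $w\models\mathbf{GF}q$, then $w$ satisfies the disjunct of a right index. The argument for (2) is the same. ∎

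**Lemma 4.2 (Splitting).** *The following replacements turn a system for $Q$ into a system for $Q\cup\{q\}$ with twice as many indices. Values on $Q$ are inherited.*

1. *Let $q$ be a $\mu$-formula and $x_q\equiv\mathbf{GF}q$ a guard. Replace each index $p$ of a $\Pi$-system by two indices. The first has guard $g_p$ and $\pi(q)=\mathbf{ff}$. The second has guard $g_p\wedge x_q$ and $\pi(q)=q^\circ\langle\pi_p\rangle$. Both have $\tau(q)=q\langle\tau_p\rangle$.*
2. *Let $q$ be a $\nu$-formula and $x_q\equiv\mathbf{FG}q$ a guard. Replace each index $s$ of a $\Sigma$-system by two indices. The first has guard $g_s$ and $\sigma(q)=q^\circ\langle\sigma_s\rangle$. The second has guard $g_s\wedge x_q$ and $\sigma(q)=\mathbf{tt}$.*

*Proof.* Conditions (P1) and (S1) follow from Lemma 3.1(1–3). Given $w$, take an old right index. By the same lemma, its second copy is right if $w\models x_q$, and its first copy is right otherwise. ∎

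A guard is *over* lists $A,B$ if it is built from formulas $\mathbf{GF}\alpha$ with $\alpha\in A$ and $\mathbf{FG}\beta$ with $\beta\in B$.

**Lemma 4.3 (Merging).** *A $\Pi$-system with guards over $A,B$ can be replaced by one with $|A|+1$ indices. A $\Sigma$-system with guards over $A,B$ can be replaced by one with $|B|+1$ indices. The new guards are over $A,B$. Every fixpoint subformula introduced is, up to duality, a subformula of some $\mathbf{GF}\alpha$ with $\alpha\in A$ or of some $\mathbf{FG}\beta$ with $\beta\in B$.*

*Proof.* Consider a $\Pi$-system, and let $0\le c\le|A|$. From a guard $g$ we derive two formulas.

- $g^{[c]}\in\Pi_1$ results from replacing each $\mathbf{GF}\alpha$ by $\alpha^{[c]}$ and each $\mathbf{FG}\beta$ by $\mathbf G\beta$.
- $g^{(c)}\in\Sigma_2$ is defined in the same way, with $\mathbf{FG}$ in place of each $\mathbf G$ just introduced.

On any word, $g^{(c)}$ has a constant truth value, which $g^{[c]}$ takes at all sufficiently late positions. The new index $c$ has guard $A_{\ge c}$ and versions
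$$\pi'_c(q)=\bigvee_p\big(g_p^{[c]}\wedge\pi_p(q)\big),\qquad\tau'_c(q)=\bigvee_p\big(g_p^{(c)}\wedge\tau_p(q)\big).$$

Let $w\models A_{\ge c}$. By the Counting Lemma, $g_p^{[c]}$ and $g_p^{(c)}$ are sound for $g_p$. So every disjunct is sound for $q$, which proves (P1).

For (P2), let $c$ be the number of entries $\alpha$ of $A$ with $w\models\mathbf{GF}\alpha$, and let $p$ be right for $w$. By the Counting Lemma, $g_p^{[c]}$ holds at all sufficiently late positions, so $g_p^{(c)}$ holds everywhere. The disjuncts for $p$ therefore make $\pi'_c$ eventually exact and $\tau'_c$ exact.

For a $\Sigma$-system, define $g^{[c]}\in\Sigma_1$ by replacing each $\mathbf{FG}\beta$ by $\beta^{[c]}$ and each $\mathbf{GF}\alpha$ by $\mathbf F\alpha$. The new index $c\in\{0,\dots,|B|\}$ has guard $B_{\ge c}$ and version
$$\sigma'_c(q)=\bigvee_s\big(g_s^{[c]}\wedge\sigma_s(q)\big).$$
If $w\models B_{\ge c}$, then $g_s^{[c]}$ is eventually sound for $g_s$, which proves (S1). If exactly $c$ entries $\beta$ of $B$ satisfy $w\models\mathbf{FG}\beta$, then it is eventually exact, which proves (S2).

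The last claim can be read off the definitions. ∎

### 4.2 The procedure

**Theorem 4.4.** *Let $\varphi$ have $n$ fixpoint subformulas. There are an equivalent $\Delta_2$-formula and $\Delta_1$ limit forms of all its fixpoint subformulas that together have at most $170\cdot2^{n/2}$ fixpoint subformulas.*

*Proof.* Enumerate the fixpoint subformulas as $q_1,\dots,q_n$, with subformulas first. Start with empty lists $A,B$ and the two systems for $\emptyset$ with one index and guard $\mathbf{tt}$. Step $i$ processes $q_i$ as follows.

- **$q_i$ is a $\mu$-formula.** Extend the $\Sigma$-system and append all $\sigma_s(q_i)$ to $A$. Split the $\Pi$-system using $x_{q_i}$. If it now has more than $|A|+1$ indices, merge it.
- **$q_i$ is a $\nu$-formula.** Extend the $\Pi$-system and append all $\pi_p(q_i)$ to $B$. Split the $\Sigma$-system using $x_{q_i}$. If it now has more than $|B|+1$ indices, merge it.

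All guards stay over $A,B$. After step $n$ we apply Lemma 3.5.

Let $P_i$ and $S_i$ be the numbers of indices of the $\Pi$-system and the $\Sigma$-system after step $i$. A $\mu$-step adds $S_{i-1}$ entries to $A$, sets $P_i=\min(2P_{i-1},|A|+1)$, and leaves $S$ unchanged. A $\nu$-step is symmetric. Hence both sequences are nondecreasing, and
$$P_iS_i\le2^i,\qquad P_i\le1+\sum_{l<i}S_l,\qquad S_i\le1+\sum_{l<i}P_l.\tag{1}$$

*Claim.* $P_i,S_i\le7\cdot2^{i/2}$ for all $i$.

Let $K$ be the largest of the numbers $P_i/2^{i/2}$ and $S_i/2^{i/2}$ for $0\le i\le n$. By symmetry, assume $P_i=K2^{i/2}$ for some $i$. For $l<i$ we have two bounds:
$$S_l\le S_i\le2^{i/2}/K\qquad\text{and}\qquad S_l\le K2^{l/2}.$$
Their geometric mean gives $S_l\le2^{(i+l)/4}$. By (1),
$$K2^{i/2}\le1+2^{i/2}\sum_{d\ge1}2^{-d/4}.$$
So $K\le1+1/(2^{1/4}-1)<7$, which proves the claim.

It remains to count fixpoint subformulas.

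- A $\mu$-step creates $\sigma_s(q_i)$, $\mathbf F\sigma_s(q_i)$, and $\mathbf{GF}\sigma_s(q_i)$ for each $s$, and $q_i^\circ\langle\pi_p\rangle$ and $q_i\langle\tau_p\rangle$ for each $p$.
- A $\nu$-step creates $\pi_p(q_i)$, $\mathbf G\pi_p(q_i)$, $\mathbf{FG}\pi_p(q_i)$, and $\tau_p(q_i)$ for each $p$, and $q_i^\circ\langle\sigma_s\rangle$ for each $s$.

Merging and Lemma 3.5 use only these fixpoint formulas and their duals. So the total is at most $2\sum_{i=1}^n35\cdot2^{(i-1)/2}\le170\cdot2^{n/2}$. ∎

### 4.3 Bounded alternation

For formulas with few alternations it is better to process one level at a time.

**Proposition 4.5.** *For fixed $k\ge2$, every $\Delta_k$-formula with $n\ge1$ fixpoint subformulas is equivalent to a $\Delta_2$-formula with $O(n^{k-1})$ fixpoint subformulas.*

*Proof.* The formula is a positive Boolean combination of $\Sigma_k$-formulas and duals of $\Sigma_k$-formulas. We normalize all these $\Sigma_k$-formulas together. Their fixpoint subformulas form a closed set $Q$ of size $m\le2n$.

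Start as in Theorem 4.4. For $h=1,\dots,k-2$ do the following, always taking subformulas first.

1. Extend the $\Sigma$-system to all $\mu$-formulas of level $h$, and the $\Pi$-system to all $\nu$-formulas of level $h$. Append the new values of $\sigma_s$ to $A$ and those of $\pi_p$ to $B$.
2. Add the remaining formulas of level $h$ to each system by splitting. Merge after every split.

Step 1 is possible because subformulas of the opposite kind have smaller level. By induction, after round $h$ the numbers $|A|+1$, $|B|+1$ and the numbers of indices are at most $(m+1)^h$. Round $h$ creates $O((m+1)^{h+1})$ fixpoint formulas.

Now extend the $\Pi$-system to the $\nu$-formulas of level $k-1$. All remaining members of $Q$ are $\mu$-formulas, and for them we put $\tau_p(q)=q\langle\tau_p\rangle$. This creates $O((m+1)^{k-1})$ further fixpoint formulas, and preserves the conditions on $\tau_p$ in (P1) and (P2). As in Lemma 3.5, each of our $\Sigma_k$-formulas $\chi$ is equivalent to $\bigvee_p(g_p\wedge\tau_p(\chi))\in\Delta_2$. ∎

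## 5 Normalization into Higher Classes

To reach $\Delta_j$ we cut the formula into $j-1$ blocks and normalize each separately. Composing $\Delta_2$-formulas would cost two levels per block. Composing limit forms costs only one.

*Proof of Theorem 1(a).* The case $j=2$ is covered by Theorems 4.4 and 3.6, so let $j\ge3$. Enumerate the fixpoint subformulas $q_1,q_2,\dots$ of $\varphi$ with subformulas first. Cut the sequence into $j-1$ consecutive blocks of at most $m=\lceil n/(j-1)\rceil$ formulas.

Introduce a fresh proposition $z_l$ for each $q_l$. For a formula $\theta$, let $\theta[q]$ result from replacing each $z_l$ by $q_l$ and each $\neg z_l$ by $\overline{q_l}$. We use the same notation for other families of formulas.

**Step 1: limit forms.** For $h=1,\dots,j-2$ we construct a limit form $\lambda_l\in\Delta_h$ of each $q_l$ in block $h$.

In these $q_l$, replace the maximal subformulas belonging to earlier blocks by their propositions. The conjunction of the resulting formulas has at most $m$ fixpoint subformulas. Theorem 4.4 gives limit forms $\theta_l\in\Delta_1$ for them. Interpreting each fresh proposition by the formula it stands for shows that $\theta_l[q]$ is a limit form of $q_l$.

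Put $\lambda_l=\theta_l[\lambda]$. This is a limit form of $q_l$ by Lemma 3.1(1). It belongs to $\Delta_h$, because the substituted formulas lie in $\Delta_{h-1}\subseteq\Sigma_h\cap\Pi_h$.

**Step 2: certifying exactness.** Call the $q_l$ of the first $j-2$ blocks *low*. View $q_l\mapsto\lambda_l$ as a version $\lambda$ on the low formulas. Let $E_l$ be the right-hand side of the expansion law of $q_l$, and put
$$\mathit{st}=\mathbf G\bigwedge_{q_l\text{ low}}\big(\lambda_l\leftrightarrow\lambda(E_l)\big),$$
written in negation normal form. Then $\mathit{st}\in\Pi_{j-1}$. On every word, $\mathit{st}$ holds from some position on, because $\lambda$ is eventually exact.

Conversely, if $\mathit{st}$ holds at position $t$, then $\lambda$ is exact from $t$ on. We prove this for $\lambda_l$ by induction on $l$. By the induction hypothesis, $\lambda$ is exact from $t$ on for the two arguments of $q_l$. So $\lambda_l$ and $q_l$ obey the same expansion law from $t$ on. They agree at all sufficiently late positions, and the law carries the agreement back to $t$.

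**Step 3: the last block.** Replace the maximal low subformulas of $\varphi$ by their propositions. By Theorem 4.4, the result is equivalent to some $\theta\in\Delta_2$, and then $\varphi\equiv\theta[q]$. The formula $\theta$ is a positive Boolean combination of $\Sigma_2$-formulas $\chi$ and duals of such formulas. It suffices to turn each $\chi[q]$ into a $\Sigma_j$-formula.

For each $\nu$-subformula $r$ of some $\chi[q]$, choose a formula $\rho_r$ as follows.

- If $r$ is a low formula $q_l$ or its dual, take $\lambda_l$ or $\overline{\lambda_l}$, respectively.
- Otherwise $r=r'[q]$ for a $\nu$-subformula $r'$ of $\chi$. Then $r'\in\Pi_1$, and we take $r'[\lambda]$.

In both cases $\rho_r\in\Pi_{j-1}$. By Step 2, $\rho_r\wedge\mathit{st}$ is sound and eventually exact for $r$ on every word. Define a version $\tau$ by
$$\tau(r)=r\langle\tau\rangle\ \text{ for $\mu$-formulas},\qquad\tau(r)=r\langle\tau\mid\rho_r\wedge\mathit{st}\rangle\ \text{ for $\nu$-formulas}.$$
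By Lemma 3.1(1,4), $\tau(\chi[q])\equiv\chi[q]$. Moreover, $\tau(\chi[q])\in\Sigma_j$.

**Size.** Substitution commutes with duality, and the substituted formulas are shared. So each of the $j-1$ applications of Theorem 4.4 contributes only a constant multiple of its own number of fixpoint subformulas. The formula $\mathit{st}$ and the values of $\tau$ on the low formulas and their duals contribute $O(n)$ more. The total is
$$O(j2^{m/2}+n)=O(j2^{n/(2j-2)}),$$
since $n/(j-1)=O(2^{n/(2j-2)})$.

Using Theorem 3.6 in place of Theorem 4.4, each nonempty block contributes $2^{m/2}|\varphi|^{O(1)}$ subformulas of all kinds. This proves the second assertion. ∎

## 6 Lower Bounds

We show that a formula of low alternation needs many subformulas to express a parity condition with many priorities. Then we express such a condition with few subformulas and high alternation.

### 6.1 Parity conditions

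Fix distinct letters $a_0,\dots,a_{R-1}$. The *priority* of a word over these letters is the largest $t$ such that $a_t$ occurs infinitely often.

We use one known fact: every $\Sigma_2$-formula is equivalent to a deterministic co-Büchi automaton [5, Sections 6 and 7]. The following consequence is Wagner's nested-loop argument [14].

**Lemma 6.1.** *For every finite set $\mathcal K\subseteq\Sigma_2$ there are words $w_0,\dots,w_{R-1}$ such that $w_t$ has priority $t$ and, for $t<t'$, every formula of $\mathcal K$ satisfied by $w_{t'}$ is satisfied by $w_t$.*

*Proof.* Take the product of complete deterministic co-Büchi automata for the formulas of $\mathcal K$, restricted to our letters. Let $C_{R-1}$ be a reachable bottom strongly connected component. Given $C_{t+1}$, keep only its transitions labeled $a_0,\dots,a_t$, and let $C_t\subseteq C_{t+1}$ be a bottom component of that graph.

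Let $w_t$ lead to $C_t$ and then use exactly the transitions of $C_t$ labeled $a_0,\dots,a_t$, each infinitely often. Then $w_t$ has priority $t$, and its run visits exactly the states of $C_t$ infinitely often. A co-Büchi condition satisfied by $C_{t'}$ is satisfied by its subset $C_t$. ∎

**Proposition 6.2.** *Let $\chi\in\Sigma_{j+1}\cup\Pi_{j+1}$ have $N_h$ fixpoint subformulas of level $h$. Suppose that a word over $a_0,\dots,a_{R-1}$ satisfies $\chi$ iff its priority is odd. Then*
$$R\le2\prod_{h=1}^{j-1}(N_h+1).$$

*Proof.* We will only use that the truth value of $\chi$ alternates with the priority. Duality preserves this property and preserves levels, so assume $\chi\in\Sigma_{j+1}$.

Let $Q$ be the set of fixpoint subformulas of $\chi$. For all $Z\subseteq Q$, put the following $\Sigma_2$-formulas into $\mathcal K$:

- $\overline{\mathbf{GF}\sigma_Z(q)}$ for each $\mu$-formula $q\in Q$;
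- $\mathbf{FG}\pi_Z(q)$ for each $\nu$-formula $q\in Q$;
- $\tau_Z(\chi)$.

Take the words $w_t$ of Lemma 6.1, and let $Z_t=Z(w_t)$. Let $c_h(t)\in\{0,\dots,N_h\}$ count the $\mu$-formulas of level $h$ inside $Z_t$ together with the $\nu$-formulas of level $h$ outside $Z_t$.

*Claim.* If $t<t'$ and $Z_t,Z_{t'}$ agree on all levels below $h$, then $c_h(t)\le c_h(t')$. In case of equality they also agree on level $h$.

Let $q$ be a $\mu$-formula of level $h$. The formula $\sigma_Z(q)$ depends only on which $\nu$-subformulas of $q$ lie in $Z$, and these have level below $h$. So it is the same formula for $Z_t$ and $Z_{t'}$. By Lemmas 3.2 and 6.1, $q\in Z_t$ implies $q\in Z_{t'}$. If $q$ is a $\nu$-formula of level $h$, the same argument with $\pi_Z(q)$ shows that $q\notin Z_t$ implies $q\notin Z_{t'}$. This proves the claim.

By the claim, the vector $c(t)=(c_1(t),\dots,c_{j-1}(t))$ is lexicographically nondecreasing in $t$. Moreover, $c(t)=c(t')$ implies that $Z_t$ and $Z_{t'}$ agree on all levels up to $j-1$.

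The formula $\tau_Z(\chi)$ depends only on the membership in $Z$ of $\mu$-formulas lying below a $\nu$-subformula of $\chi$. Since $\chi\in\Sigma_{j+1}$, these have level at most $j-1$. So if $t<t'$ and $c(t)=c(t')$, then $\tau_{Z_t}(\chi)=\tau_{Z_{t'}}(\chi)$. By Lemmas 3.2 and 6.1, $w_{t'}\models\chi$ then implies $w_t\models\chi$.

Among any three consecutive words $w_t$, one that violates $\chi$ is followed by one that satisfies it. Hence $c$ takes each value at most twice. It has at most $\prod_{h=1}^{j-1}(N_h+1)$ values. ∎

### 6.2 The hard formulas

Let $m\ge1$, let $b$ be odd, and put $R=(b+1)^m$. Write each $t<R$ in base $b+1$, with digits $t_1,\dots,t_m$ and the most significant digit first. Over propositions $d_{h,i}$ with $1\le h\le m$ and $1\le i\le b$, take the letters $a_t=\{d_{h,i}:i\le t_h\}$. Define
$$e_1=\mathbf{tt},\qquad f_{h,i}=\mathbf F(d_{h,i}\wedge e_h),\qquad e_{h+1}=e_h\wedge\bigwedge_{i=1}^b\big(d_{h,i}\vee\overline{f_{h,i}}\big),$$
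and
$$\varphi_{m,b}=\mathbf Gf_{m,b}\vee\bigvee_{i<b,\ i\text{ odd}}\big(\mathbf Gf_{m,i}\wedge\mathbf F\overline{f_{m,i+1}}\big).$$

**Lemma 6.3.** *A word over the letters $a_t$ satisfies $\varphi_{m,b}$ iff its priority is odd. The formula belongs to $\Delta_{m+1}$ and has at most $(2m+1)b$ fixpoint subformulas. For $m\ge2$, the formula $\varphi_{m,1}$ has $2m-1$ fixpoint subformulas and size $O(m)$.*

*Proof.* The formula is a Boolean combination of $\mathbf{GF}$- and $\mathbf{FG}$-formulas, so its truth value does not depend on any finite prefix. We may therefore assume that every letter of the word recurs. Let $T$ be the priority. We prove two statements by induction on $h$.

1. $e_h$ holds at a position with letter $a_t$ iff $t$ and $T$ share their first $h-1$ digits.
2. $f_{h,i}$ holds at any given position iff $i\le T_h$.

Statement 1 is trivial for $h=1$. It implies statement 2, because $T_h$ is the largest $h$-th digit among the occurring indices that share the first $h-1$ digits of $T$. By statement 2, $e_{h+1}$ adds the condition $t_h\ge T_h$ to $e_h$. By the maximality of $T$, this means $t_h=T_h$.

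So $\varphi_{m,b}$ says that $T_m$ is odd. As the base is even, this says that $T$ is odd.

By induction, $f_{h,i}\in\Sigma_h$ and $e_{h+1}\in\Pi_h$, so $\varphi_{m,b}\in\Delta_{m+1}$. Its fixpoint subformulas are among the $f_{h,i}$, their duals, and the $b$ outermost ones. For $b=1$ and $m\ge2$, neither $\overline{f_{m,1}}$ nor $f_{m-1,1}$ occurs, which leaves $2m-1$. Each $h$ then contributes a constant number of subformulas. ∎

*Proof of Theorem 1(b).* Take $\varphi_{m,1}$ with $m=\lfloor(n+1)/2\rfloor$. Let an equivalent formula of $\Sigma_{j+1}\cup\Pi_{j+1}$ have $N$ fixpoint subformulas. Proposition 6.2 and the inequality of arithmetic and geometric means give
$$2^{m-1}\le\Big(1+\frac N{j-1}\Big)^{j-1}.$$
Hence $N\ge(j-1)(2^x-1)$, where $x=(m-1)/(j-1)$.

Since $m-1\ge(n-1)/3$ and $j\le n$, we have $x\ge1/3$, and so $2^x-1\ge2^x/5$. Since $m-1\ge n/2-1$, we have $x\ge n/(2j-2)-1$. Together these give $N\ge\frac{j-1}{10}2^{n/(2j-2)}$. ∎

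*Proof of Theorem 2.* The upper bound is Proposition 4.5. For the lower bound, take $\varphi_{k-1,b}\in\Delta_k$, where $b$ is the largest odd number with $(2k-1)b\le n$. By Proposition 6.2 with $j=2$, every equivalent $\Delta_2$-formula has at least $(b+1)^{k-1}/2-1=\Omega(n^{k-1})$ fixpoint subformulas. ∎

## 7 Very Weak Alternating Automata

We follow the definitions of [5]. An alternating Büchi automaton over $2^{Ap}$ has an initial formula and transition formulas $\delta(q,a)$, all of them positive Boolean formulas over the states. The successors of $q$ are the states occurring in minimal models of the formulas $\delta(q,a)$. The automaton is *very weak* if the only cycles of the successor relation are self-loops. It has *height* at most $j$ if every path switches between accepting and rejecting states at most $j-1$ times.

A *state formula* is a positive Boolean combination of fixpoint formulas and constants. A formula is *automaton-like* if it is a state formula and the argument of each of its $\mathbf X$-subformulas is a state formula. We use two standard translations.

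**From automata to formulas** ([9], and [5, Section 7]). Write $\delta(q,a)\equiv(q\wedge\theta_{q,a})\vee\theta'_{q,a}$, where $\theta_{q,a}$ and $\theta'_{q,a}$ mention only successors of $q$ other than $q$. Let $\widehat a$ be the conjunction of literals describing the letter $a$. The state $q$ is equivalent to
$$\psi(q)=\Big(\bigvee_a\widehat a\wedge\mathbf X\psi(\theta_{q,a})\Big)\mathbin{op}\Big(\bigvee_a\widehat a\wedge\mathbf X\psi(\theta'_{q,a})\Big),$$
where $op$ is $\mathbf W$ if $q$ is accepting and $\mathbf U$ otherwise, and $\psi$ commutes with the Boolean connectives. So a very weak automaton with $n$ states yields an automaton-like formula with at most $n$ fixpoint subformulas. By induction along the successor relation, height at most $j$ yields a formula of $\Delta_j$.

**From formulas to automata** ([13]). For an automaton-like formula, take the fixpoint subformulas as states and the $\nu$-subformulas as accepting states. Obtain $\delta(q,a)$ by unfolding the expansion laws outside the scope of $\mathbf X$, evaluating literals on $a$, and replacing each $\mathbf X\theta$ by $\theta$. This gives an equivalent very weak automaton. Transitions lead to subformulas, so the level drops at every switch between accepting and rejecting states. A $\Delta_j$-formula therefore yields height at most $j$.

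*Proof of Theorem 3.* For the upper bound, translate the automaton into a formula and apply the construction of Theorem 1(a) based on Theorem 4.4. The result is automaton-like, for two reasons. First, once the fresh propositions are substituted, all guards and all values of versions on fixpoint formulas are state formulas. Second, every argument of $\mathbf X$ is some $\lambda_l$, or the image of an original argument under versions, or a dual of one of these. Translating back gives height at most $j$ and $O(j2^{n/(2j-2)})$ states.

For the lower bound, the formula $\varphi_{m,1}$ used for Theorem 1(b) is automaton-like. It yields a very weak automaton with at most $n$ states. An equivalent very weak automaton of height at most $j$ with $N$ states yields a $\Delta_j$-formula with at most $N$ fixpoint subformulas. So $N\ge\frac{j-1}{10}2^{n/(2j-2)}$. ∎

## 8 Conclusion

Measured in fixpoint subformulas or in states, normalization into $\Delta_j$ costs $\Theta(j2^{n/(2j-2)})$, and in particular the Normalization Theorem costs $\Theta(2^{n/2})$. When all distinct subformulas are counted, the bounds match up to a polynomial factor. The hard instances are parity conditions, so the number of priorities a formula can express already accounts for the full worst-case cost.

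Three questions are not answered here. We have not determined the cost in terms of unshared length, since our hard formulas have exponentially large syntax trees. Theorem 2 treats only the target class $\Delta_2$. Finally, splitting relies on the automaton being very weak, and we do not know whether the base $\sqrt2$ is also correct for general weak alternating automata.
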